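\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\aw}{\mathfrak{aw}(n)}
\newcommand{\rb}{\overline{r}}
\newcommand{\cro}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}

\title{A Short Proof of the Braid Group Action\\
on the Higher-Rank Askey--Wilson Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cramp\'e, Frappat,
Poulain d'Andecy and Ragoucy that the braid group on $n+1$ strands acts by
automorphisms on the Askey--Wilson algebra $\aw$. We view the generators as the
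chords of a polygon. The relations then say that non-crossing chords commute and
that one pentagon identity holds. Each braid generator changes only the chords
at one vertex, and for a formal reason it preserves every relation which is
linear in these chords. Two short calculations deal with the other relations.
The proof works whenever $q$ and $q^2-q^{-2}$ are invertible, and we show that
the statement fails for $q^2=-1$ and $n\geq4$.
\end{abstract}

\section{Introduction}

Zhedanov introduced the Askey--Wilson algebra $\mathfrak{aw}(3)$ to encode the
bispectrality of the Askey--Wilson polynomials~\cite{Zh}. Its relations are
satisfied by the intermediate Casimir elements of
${\rm U}_q(\mathfrak{sl}_2)^{\otimes3}$ and by curves in the skein algebra of the
four-punctured sphere, see the review~\cite{avatar}. Terwilliger showed that the
braid group on three strands acts on it by automorphisms~\cite{Ter}. The first
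realisation was extended to more tensor factors in~\cite{PW,DDV,DeC}, and Cooke
and Lacabanne identified the resulting algebra with the skein algebra of the
sphere with $n+1$ punctures~\cite{CL}.

Cramp\'e, Frappat, Poulain d'Andecy and Ragoucy~\cite{CFPR} defined by generators
and relations an algebra $\aw$ which surjects onto this skein algebra. Their main
theorem \cite[Theorem~3.8]{CFPR} states that the braid group on $n+1$ strands
already acts on $\aw$. Since the surjection has a kernel, the theorem cannot be
read off from the realisations: one has to show that some explicit maps preserve
the defining relations. In~\cite{CFPR} this is done after deriving a few dozen
further relations and constructing elements attached to subsets with any number
of holes. The verification goes case by case, with inductions on the sizes of
the subsets, and the generator $r_0$ needs its own treatment. Wang and
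Yang~\cite{WY} gave a second proof. It starts from an equivalent presentation by
$q$-determinants, and also proceeds by direct calculation from a list of derived
identities.

The proof given here uses no induction and treats all the braid generators at
once. We write the generators of $\aw$ as the chords $x_{ij}$ of an $(n+1)$-gon.
The relations are then invariant under the dihedral group, and the braid
generator $r_v$ changes only the row $x_v=(x_{vj})_j$ attached to the vertex~$v$.
The argument rests on two observations.
\begin{itemize}\itemsep=0pt
\item The new row is a combination of $x_{v-1}$, $x_v$, $x_{v+1}$, with
coefficients which commute with all the chords avoiding $v$. It therefore
satisfies every linear relation over these chords that the three rows satisfy
(Lemma~\ref{lem:linear}). Most defining relations are of this kind.
\item The pentagon identity is a composition law $S_{cd}S_{bc}=S_{bd}$ for some
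operators acting on rows. By associativity, it remains to check it only for
$(b,c,d)=(v-1,v,v+1)$ (Lemma~\ref{lem:flat}).
\end{itemize}
The same two observations give the braid relations in a few lines.

Several ingredients come from earlier work. The polygon is suggested by the skein
picture of~\cite{CL}. The determinant form~\eqref{eq:P} of the pentagon identity is
due to Wang and Yang~\cite{WY}. Its rotated versions are among the relations
derived in~\cite{CFPR,WY}. The $\mathbb{Z}_5$ symmetry of $\mathfrak{aw}(4)$ is
noted in \cite[Remark~C.1]{CFGR}, and the dihedral symmetry of the rank two Racah
algebra is studied in~\cite{PB}. Lemma~\ref{lem:comm} and Step~2 of the appendix
follow the idea of \cite[Lemmas~2.9 and~2.10]{CFPR}, and Lemma~\ref{lem:flat} is
related to \cite[Proposition~A.1]{CFPR}. The simplification comes from combining
the cyclic symmetry with the two observations above. No result of these papers is
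used without proof.

The theorem is proved in~\cite{CFPR} over $\mathbb{C}(q)$, and in~\cite{WY} under
the assumption $q^4\neq1$. Our proof covers both settings. The algebra is also
defined when $q^2=-1$, and we show that the statement is false for this value as
soon as $n\geq4$.

\medskip\noindent
{\bf Organisation.} Section~\ref{sec:alg} recalls the definition of $\aw$ and
rewrites it in terms of chords. Section~\ref{sec:braid} contains the theorem, the
proof of the braid relations and two complements. The morphism property is proved
in Appendix~\ref{sec:app}.

\section{The algebra $\aw$ and the chords of a polygon}\label{sec:alg}

We work over a commutative ring $\Bbbk$ with an element $q$ such that $q$ and
$q-q^{-1}$ are invertible. We take $n\geq2$, since for $n=1$ the only map to
consider is the identity.

\subsection{Definition}

Set $[A,B]=AB-BA$ and
\[
[A,B]_q=\frac{qAB-q^{-1}BA}{q-q^{-1}}=[B,A]_{q^{-1}},\qquad
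\kappa=\frac{q+q^{-1}}{q-q^{-1}} .
\]
Expanding the brackets gives
\begin{gather}
[A,B]_q-[B,A]_q=\kappa\,[A,B],\label{eq:kappa}\\
[A,[B,C]_q]+[B,[C,A]_q]+[C,[A,B]_q]=0.\label{eq:jacobi}
\end{gather}
If $A$ and $C$ commute, then $[A,C]_q=AC$, and the left and right multiplications
by $A$ commute with those by $C$. For instance,
$[[A,B]_q,C]_q=[A,[B,C]_q]_q$. We use such rules freely.

A \emph{chain} is an increasing or decreasing sequence of disjoint non-empty
intervals of $\{1,\dots,n\}$, each one adjacent to the next. Juxtaposition of
adjacent intervals stands for their union. Given elements $C_I$ indexed by the
intervals, we set, for a chain $(I_1,H,I_2)$,
\begin{equation}\label{eq:hole}
C_{I_1I_2}=-[C_{I_1H},C_{HI_2}]_q+C_{I_1}C_{I_2}+C_HC_{I_1HI_2}.
\end{equation}

\begin{defi}[\cite{CFPR}]
The algebra $\aw$ has one generator $C_I$ for each non-empty interval $I$ of
$\{1,\dots,n\}$. Its relations are
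\begin{align}
&[C_I,C_J]=0&&\text{for $I$, $J$ disjoint or nested},\label{eq:R1}\\
&C_{I_1I_2}=-[C_{I_2I_3},C_{I_1I_3}]_q+C_{I_1}C_{I_2}+C_{I_3}C_{I_1I_2I_3}
&&\text{for chains }(I_1,I_2,I_3),\label{eq:R2}\\
&C_{I_1I_4}=-[C_{I_1I_3},C_{I_3I_4}]_q+C_{I_1}C_{I_4}+C_{I_3}C_{I_1I_3I_4}
&&\text{for chains }(I_1,I_2,I_3,I_4).\label{eq:R3}
\end{align}
\end{defi}

Consider a polygon with vertices $0,1,\dots,n$, taken modulo $n+1$, and put
\[
x_{ii}=1,\qquad x_{ij}=x_{ji}=C_{\{i+1,\dots,j\}}\quad(0\leq i<j\leq n).
\]
We call $x_{ij}$ a \emph{chord}. A sequence of vertices is \emph{cyclic} if one
meets its terms in order when going once around the polygon, in either direction.
Repetitions are allowed: we ask for integer representatives with
$i_1\leq\dots\leq i_m\leq i_1+n+1$, or the same for the reversed sequence.
Rotations, reversals and subsequences of a cyclic sequence are cyclic.
Relations~\eqref{eq:R1} say that non-crossing chords commute:
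\begin{equation}\tag{C}\label{C}
[x_{ab},x_{cd}]=0\qquad\text{for $(a,b,c,d)$ cyclic.}
\end{equation}
In particular, two chords with a common endpoint commute, and the sides of the
polygon are central.

\subsection{Properties of chord matrices}\label{sec:prop}

In this subsection, $x$ is any symmetric matrix indexed by the vertices, with
entries in a $\Bbbk$-algebra and with $1$ on the diagonal, which
satisfies~\eqref{C}. No other relation is assumed. Define
\begin{align}
\cro{ac}{bd}={}&-[x_{ac},x_{bd}]_q+x_{ab}x_{cd}+x_{bc}x_{ad},\label{eq:cro}\\
P(a,b,c,d,e)={}&[[x_{ac},x_{bd}]_q,x_{ce}]_q+[x_{ad},x_{be}]_q
-x_{bc}[x_{ad},x_{ce}]_q-x_{cd}[x_{ac},x_{be}]_q\nonumber\\
&+x_{ae}(x_{bc}x_{cd}-x_{bd}).\label{eq:P}
\end{align}
For commuting entries, $P$ is the minor of $x$ with rows $a,b,c$ and columns
$c,d,e$. We call $(a,b,c,d,e)$ \emph{degenerate} if $a=b$, $b=c$, $c=d$ or $d=e$.
The terms of a non-degenerate cyclic sequence are distinct, except that $a=e$ is
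possible.

\begin{lemm}\label{lem:basic}
Let $(a,b,c,d,e)$ be cyclic.
\begin{enumerate}\itemsep=0pt
\item[$1.$] We have $\cro{ac}{bd}=\cro{ca}{bd}=\cro{ac}{db}$ and
$\cro{ac}{ad}=x_{cd}$.
\item[$2.$] We have the two expansions
\begin{align}
P(a,b,c,d,e)&=-[\cro{ac}{bd},x_{ce}]_q+x_{ab}x_{de}+x_{cd}\cro{ac}{be}-\cro{ad}{be}
\label{eq:P1}\\
&=-[x_{ac},\cro{bd}{ce}]_q+x_{ab}x_{de}+x_{bc}\cro{ad}{ce}-\cro{ad}{be}.
\label{eq:P2}
\end{align}
\item[$3.$] If the sequence is degenerate, then $P(a,b,c,d,e)=0$.
\item[$4.$] The element $P(a,b,c,d,a)$ is invariant under $a\leftrightarrow c$ and
under $b\leftrightarrow d$.
\end{enumerate}
\end{lemm}

\begin{proof}
Item 1 is read off from~\eqref{eq:cro}. For item 2, substitute~\eqref{eq:cro}, and
use that $x_{ac}$ commutes with $x_{ce}$ and that the sides $x_{ab}$, $x_{bc}$,
$x_{cd}$, $x_{de}$, $x_{ae}$ of the pentagon commute with all its chords. By item 1,
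the terms of~\eqref{eq:P1} cancel in pairs if $a=b$ or $c=d$, and those
of~\eqref{eq:P2} do so if $b=c$ or $d=e$. Item 4 is visible on
\[
P(a,b,c,d,a)=[[x_{ac},x_{bd}]_q,x_{ac}]_q-x_{bd}
-x_{ac}(x_{ab}x_{cd}+x_{bc}x_{ad})+x_{ab}x_{ad}+x_{bc}x_{cd}.\qedhere
\]
\end{proof}

Item 1 will be used without further mention. A \emph{row} is a family $Y=(Y_j)$ of
elements of the algebra, indexed by the vertices. An example is
$x_a=(x_{aj})_j$. We define linear operators $S_{bc}$ on rows by
\[
(S_{bc}Y)_e=-[Y_c,x_{be}]_q+Y_bx_{ce}+x_{bc}Y_e .
\]
Thus $(S_{bc}x_a)_e=\cro{ac}{be}$, and~\eqref{eq:P1} becomes
\begin{equation}\label{eq:PS}
P(a,b,c,d,e)=\big(S_{cd}S_{bc}\,x_a-S_{bd}\,x_a\big)_e .
\end{equation}
A \emph{linear form supported on} a set $E$ of vertices is a map
$L(Y)=\sum_t p_tY_{j_t}p'_t$, where $j_t\in E$ and $p_t$, $p'_t$ are polynomials in
the chords with both endpoints in $E$.

\begin{lemm}\label{lem:linear}
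Let $(a,b,c,e_1,\dots,e_m)$ be cyclic and let $L$ be a linear form supported on
$\{e_1,\dots,e_m\}$. Then
\[
L(S_{bc}x_a)=-[x_{ac},L(x_b)]_q+x_{ab}L(x_c)+x_{bc}L(x_a).
\]
In particular, if $L$ vanishes on $x_a$, $x_b$ and $x_c$, then it vanishes on
$S_{bc}x_a$.
\end{lemm}

\begin{proof}
Entry by entry, $S_{bc}x_a=-[x_{ac},x_b]_q+x_{ab}x_c+x_{bc}x_a$. By~\eqref{C}, the
elements $x_{ac}$, $x_{ab}$, $x_{bc}$ commute with the coefficients of $L$.
\end{proof}

A triple $(i,j,k)$ of distinct vertices is \emph{flat} if $P(a,i,j,k,e)=0$ whenever
$(a,i,j,k,e)$ is cyclic.

\begin{lemm}\label{lem:flat}
Let $(i,j,k,l)$ be a cyclic sequence of distinct vertices such that $(i,j,k)$ and
$(j,k,l)$ are flat. Then $(i,j,l)$ is flat if and only if $(i,k,l)$ is flat.
\end{lemm}

\begin{proof}
Put $F_{ijk}=S_{jk}S_{ij}-S_{ik}$. Bracketing $S_{kl}S_{jk}S_{ij}$ in two ways gives
\[
F_{ijl}-F_{ikl}=S_{kl}F_{ijk}-F_{jkl}S_{ij}.
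\]
Let $(a,i,j,k,l,e)$ be cyclic. Apply this identity to $x_a$ and take the entry $e$.
By~\eqref{eq:PS}, the left-hand side gives $P(a,i,j,l,e)-P(a,i,k,l,e)$. The first
term on the right involves only the entries $k$, $l$, $e$ of $F_{ijk}x_a$, which
are zero. The second term is $L(S_{ij}x_a)$, where $L(Y)=(F_{jkl}Y)_e$ is supported
on $\{j,k,l,e\}$. As $L$ vanishes on $x_a$, $x_i$, $x_j$, this term is zero by
Lemma~\ref{lem:linear}.
\end{proof}

\subsection{A presentation with dihedral symmetry}

\begin{prop}\label{prop:pres}
The algebra $\aw$ is presented by the chords $x_{ij}$, the relations~\eqref{C} and
the pentagon relations
\begin{equation}\tag{P}\label{P}
P(a,b,c,d,e)=0\qquad\text{for $(a,b,c,d,e)$ cyclic.}
\end{equation}
\end{prop}

\begin{proof}
We work modulo~\eqref{C}, so that degenerate sequences can be ignored. A chain is
delimited by a strictly monotonic sequence $a,b,c,\dots$ in $\{0,\dots,n\}$, and the
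element~\eqref{eq:hole} is $\cro{ac}{bd}$. By~\eqref{eq:P2}, relation~\eqref{eq:R2}
is $P(b,c,d,a,b)=0$. Since chains may increase or decrease,
Lemma~\ref{lem:basic}(4) shows that we obtain exactly the relations~\eqref{P} whose
first and last vertices coincide. By~\eqref{eq:P1}, relations~\eqref{eq:R3} are the
relations~\eqref{P} for strictly monotonic sequences.

Every cyclic sequence of five distinct vertices is a rotation of a strictly
monotonic one, and the rotation by two steps has order five. So it suffices to show
that $P(d,e,a,b,c)=0$ implies $P(a,b,c,d,e)=0$. The linear form
\[
L(Y)=-[x_{ad},(S_{ce}Y)_a]_q+Y_cx_{de}+x_{ae}(S_{cd}Y)_a-(S_{cd}Y)_e
\]
is supported on $\{c,d,e,a\}$. For $y\in\{a,b,c\}$, formula~\eqref{eq:P2} gives
$L(x_y)=P(d,e,a,y,c)$. This is zero, by hypothesis for $y=b$ and by degeneracy
otherwise. By Lemma~\ref{lem:linear}, $L$ vanishes on $Y=S_{bc}x_a$. For this row,
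$Y_c=x_{ab}$. Moreover, by~\eqref{eq:PS}, the relations
$P(a,b,c,d,a)=P(a,b,c,e,a)=0$ read $(S_{cd}Y)_a=x_{bd}$ and $(S_{ce}Y)_a=x_{be}$.
Hence
\[
0=L(Y)=\cro{ad}{be}-(S_{cd}S_{bc}x_a)_e=-P(a,b,c,d,e).\qedhere
\]
\end{proof}

\begin{coro}\label{cor:sym}
The dihedral group of the polygon acts on $\aw$ by permuting the chords. The ideal
of relations is unchanged when $q$ is replaced by $q^{-1}$.
\end{coro}

\begin{proof}
Symmetries of the polygon preserve cyclic sequences. Modulo~\eqref{C}, replacing
$q$ by $q^{-1}$ turns $P(a,b,c,d,e)$ into $P(e,d,c,b,a)$.
\end{proof}

In the same way, the increasing injection $\{0,\dots,n\}\to\{0,\dots,n+1\}$ which
misses $a$ preserves cyclic sequences. It induces the coproduct map
$\delta_a\colon\aw\to\mathfrak{aw}(n+1)$ of~\cite{CFPR}.

The next lemma is the only place where we divide by $q+q^{-1}$.

\begin{lemm}\label{lem:comm}
Assume that $q+q^{-1}$ is invertible. For $(a,b,c,d,e)$ cyclic, we have in $\aw$
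\[
[x_{ad},x_{be}]=[\cro{ac}{bd},x_{ce}]+[x_{ac},\cro{ce}{bd}].
\]
\end{lemm}

\begin{proof}
Since $x_{ac}$ and $x_{ce}$ commute,
$[x_{ce},[x_{ac},x_{bd}]_q]_q=[x_{ac},[x_{ce},x_{bd}]_q]_q$. Together
with~\eqref{eq:kappa}, this shows that $P(a,b,c,d,e)-P(e,d,c,b,a)$ is $\kappa$ times
\[
[x_{ad},x_{be}]+\big[\,[x_{ac},x_{bd}]_q-x_{bc}x_{ad}\,,\,x_{ce}\big]
+\big[x_{ac}\,,\,[x_{ce},x_{bd}]_q-x_{cd}x_{be}\,\big].
\]
This expression is therefore zero. Up to products of sides of the pentagon, which
drop out of the commutators, the two differences in it are $-\cro{ac}{bd}$ and
$-\cro{ce}{bd}$.
\end{proof}

\section{The braid group automorphisms}\label{sec:braid}

\subsection{The maps $r_v$}

The maps of \cite[Definition~3.2]{CFPR} are given, for $1\leq i\leq n-1$, by
\begin{gather*}
r_i(C_{\{i+1,\dots,k\}})=C_{\{i\}\{i+2,\dots,k\}},\qquad
r_i(C_{\{j,\dots,i\}})=C_{\{i+1\}\{j,\dots,i-1\}},\\
r_0(C_{\{1,\dots,k\}})=C_{\{k+1,\dots,n\}\{1\}},
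\end{gather*}
where empty intervals are omitted and all other generators are fixed. The maps
$\rb_a$ are obtained by reversing the products in these images. In terms of chords,
all these formulas are instances of a single one.

\begin{defi}
Let $v$ be a vertex and let $u$, $w$ be its two neighbours, in either order. The
maps $r_v$ and $\rb_v$ fix the chords which do not end at $v$, and for $j\neq v$,
\[
r_v(x_{vj})=\cro{uw}{vj}=(S_{vw}x_u)_j,\qquad \rb_v(x_{vj})=\cro{vj}{uw}.
\]
\end{defi}

Note that $r_v$ exchanges the sides $x_{uv}$ and $x_{vw}$, and that $\rb_v$ is $r_v$
with $q$ replaced by $q^{-1}$. When $v$ is fixed, we write $x'_{ij}=r_v(x_{ij})$,
with $x'_{ii}=1$. A prime on~\eqref{eq:cro} or~\eqref{eq:P} means that $x$ is
replaced by $x'$.

\begin{lemm}\label{lem:move}
If $(u,v,w,j,k)$ is cyclic, then $\cro{vj}{wk}'=\cro{uj}{vk}$.
\end{lemm}

\begin{proof}
The left-hand side is $-[\cro{uw}{vj},x_{wk}]_q+x_{uv}x_{jk}+x_{wj}\cro{uw}{vk}$.
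By~\eqref{eq:P1}, the statement is the relation $P(u,v,w,j,k)=0$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{theo:main}
Assume that $q+q^{-1}$ is invertible, as is the case for $\Bbbk=\mathbb{C}(q)$, and
for $\Bbbk=\mathbb{C}$ with $q^4\neq1$. For every vertex $v$, the maps $r_v$ and
$\rb_v$ extend to mutually inverse automorphisms of $\aw$. For distinct vertices
$v$ and $t$,
\[
r_vr_tr_v=r_tr_vr_t\quad\text{if they are neighbours},\qquad
r_vr_t=r_tr_v\quad\text{otherwise}.
\]
In particular, $r_0,r_1,\dots,r_{n-1}$ define an action on $\aw$ of the braid group
on $n+1$ strands.
\end{theo}

\begin{proof}
We show in Appendix~\ref{sec:app} that $r_v$ is a morphism. By
Corollary~\ref{cor:sym}, the same result for $q^{-1}$ shows that $\rb_v$ is a
morphism. It remains to check the stated identities on chords.

\emph{Inverses.} By Lemma~\ref{lem:move},
$r_v\rb_v(x_{vj})=\cro{vj}{wu}'=\cro{uj}{vu}=x_{vj}$. So $r_v\rb_v=\Id$, and replacing
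$q$ by $q^{-1}$ gives $\rb_vr_v=\Id$.

\emph{Neighbours.} Let $u,v,w,z$ be consecutive vertices and let $j\neq v,w$. By
Lemma~\ref{lem:move},
\[
r_vr_w(x_{wj})=\cro{vz}{wj}'=\cro{uz}{vj}.
\]
This element is fixed by $r_w$, and $x_{wj}$ is fixed by $r_v$. So $r_vr_wr_v$ and
$r_wr_vr_w$ agree on $x_{wj}$. Reading the four vertices backwards, they also agree
on $x_{vj}$. They agree on $x_{vw}$, because $r_v$ and $r_w$ permute $x_{uv}$,
$x_{vw}$, $x_{wz}$ by adjacent transpositions. The other chords are fixed.

\emph{Non-neighbours.} A chord other than $x_{vt}$ avoids one of the two vertices,
say $t$. Then it is fixed by $r_t$, and so is its image under $r_v$. For $x_{vt}$,
note that $r_t(x_{jt})=L(x_j)$ for all $j\neq t$, where
\[
L(Y)=-[x_{t-1,t+1},Y_t]_q+x_{t-1,t}Y_{t+1}+x_{t,t+1}Y_{t-1}
\]
is supported on the vertices other than $v$. With $u$, $w$ the neighbours of $v$,
Lemma~\ref{lem:linear} gives
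\[
r_vr_t(x_{vt})=L(S_{vw}x_u)=-[x_{uw},L(x_v)]_q+x_{uv}L(x_w)+x_{vw}L(x_u)
=r_tr_v(x_{vt}).\qedhere
\]
\end{proof}

\subsection{The rotation and the centre of the braid group}

Two further relations, found in \cite[Proposition~3.9]{CFPR}, have a simple
explanation on the polygon. Let $\rho$ be the rotation $x_{ij}\mapsto x_{i+1,j+1}$.

\begin{prop}
Under the hypothesis of Theorem~$\ref{theo:main}$, we have
$r_0r_1\cdots r_{n-1}=\rho$ and $r_{n-1}\cdots r_1r_0=\rho^{-1}$. Hence
\[
(r_0r_1\cdots r_{n-1})^{n+1}=\Id,\qquad r_{n-1}\cdots r_1r_0^2r_1\cdots r_{n-1}=\Id .
\]
\end{prop}

\begin{proof}
Let $0\leq i<j\leq n$. The maps $r_{j+1},\dots,r_n$ fix $x_{ij}$, and $r_j$ sends it
to $\cro{j-1,j+1}{j,i}$. By Lemma~\ref{lem:move}, applying $r_{j-1},\dots,r_{i+1}$ in
turn leads to $\cro{i,j+1}{i+1,i}=x_{i+1,j+1}$, which is fixed by $r_1,\dots,r_i$. So
$r_1\cdots r_n=\rho$. Now conjugate by $\rho^{-1}$, and by the reflection
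$i\mapsto n-i$.
\end{proof}

\subsection{The case $q^2=-1$}

For $n\leq3$, Theorem~\ref{theo:main} holds without the hypothesis on $q+q^{-1}$.
Indeed, this hypothesis serves only to show that the $x'_{vj}$ commute with one
another (Step~2 below), and for $n\leq3$ all but at most one of them are central.
For larger $n$, the hypothesis cannot be dropped.

\begin{prop}
If $\Bbbk=\mathbb{C}$, $q^2=-1$ and $n\geq4$, then $r_2$ does not extend to a
morphism.
\end{prop}

\begin{proof}
Here $[A,B]_q=\frac12(AB+BA)$. In the exterior algebra on two generators $\xi$,
$\eta$, put $x_{02}=1+\xi$, $x_{13}=1+\eta$, and let all other chords be $1$.
Then~\eqref{C} holds, since $x_{02}$ and $x_{13}$ cross. On the span of $1$, $\xi$,
$\eta$, the bracket $[\,\cdot\,,\cdot\,]_q$ is a commutative associative product, for
which $\xi$ and $\eta$ span an ideal of square zero. The ordinary products
in~\eqref{eq:P} have commuting factors, so they agree with this product. Thus $P$ is
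a $3\times3$ determinant whose entries are all equal to $1$ modulo an ideal of square
zero, and it vanishes. We have therefore defined a morphism on $\aw$. It sends
$r_2(x_{02})$ to $1-\xi-\eta$ and $r_2(x_{24})$ to $1-\eta$. These have commutator
$2\xi\eta\neq0$, whereas $[x_{02},x_{24}]=0$.
\end{proof}

\appendix

\section{Proof that $r_v$ is a morphism}\label{sec:app}

Fix a vertex $v$ with neighbours $u$, $w$. By Proposition~\ref{prop:pres}, we must
show that $x'$ satisfies~\eqref{C} and~\eqref{P}. This is clear for the sequences
which do not contain $v$.

\medskip\noindent
{\bf Step 1: the linear relations.}
Take a relation~\eqref{C} or~\eqref{P} whose sequence contains $v$ exactly once, and
not in the middle position in the case of~\eqref{P}. Each of its monomials contains
exactly one chord ending at $v$. So it reads $L(x_v)=0$, where $L$ is a linear form
supported on the vertices other than $v$. The sequence remains cyclic when $v$ is
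replaced by $u$ or by $w$, so $L(x_u)=L(x_w)=0$ as well. Lemma~\ref{lem:linear} gives
$L(S_{vw}x_u)=0$, and this is the required relation for $x'$.

\medskip\noindent
{\bf Step 2: the remaining commutation relations.}
We must show that $[x'_{vj},x'_{vk}]=0$ for $j,k\neq v$. Name the neighbours so that
$(u,v,w,j,k)$ is cyclic. We have
\begin{align*}
[x_{uw},x_{vk}]_q&=-x'_{vk}+x_{uv}x_{wk}+x_{vw}x_{uk},\\
[x_{vk},x'_{vj}]_q&=-\cro{kw}{uj}+x_{uv}\cro{kw}{vj}+x_{uk}x_{wj},\\
[x'_{vj},x_{uw}]_q&=-x_{vj}+x_{uv}x_{uj}+x_{vw}x_{wj}.
\end{align*}
The first line is the definition of $x'_{vk}$. The second is $P(k,u,v,w,j)=0$ in the
form~\eqref{eq:P2}, and the third is $P(u,v,w,j,u)=0$ in the form~\eqref{eq:P1}.
Apply $[x'_{vj},\cdot\,]$, $[x_{uw},\cdot\,]$ and $[x_{vk},\cdot\,]$ to the three lines
respectively, and add. The left-hand sides cancel by~\eqref{eq:jacobi}. On the
right, the products of sides of the pentagon drop out, and
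$[x_{uw},\cro{kw}{uj}]=[x_{vk},x_{vj}]=0$ by~\eqref{C}. We are left with
\[
[x'_{vj},x'_{vk}]
=x_{uv}\Big([\cro{uw}{vj},x_{wk}]+[x_{uw},\cro{wk}{vj}]-[x_{uj},x_{vk}]\Big),
\]
which is zero by Lemma~\ref{lem:comm}. Thus $x'$ satisfies~\eqref{C}, and
Section~\ref{sec:prop} applies to it.

\medskip\noindent
{\bf Step 3: the remaining pentagon relations.}
By Step 1 and Lemma~\ref{lem:basic}(3), we only have to consider the non-degenerate
sequences $(a,b,c,d,e)$ with $c=v$ or with $a=e=v$. By Lemma~\ref{lem:basic}(4), the
second case reduces to the first. So we must show that every triple $(b,v,d)$ of
distinct vertices is flat, where flatness now refers to~$x'$. We already know the
following.
\begin{itemize}
\item[$(*)$] If $j\neq v$ and $v$ lies on the closed arc from $i$ to $k$ through $j$,
then $(i,j,k)$ is flat.
\end{itemize}
Indeed, for such a triple, a cyclic sequence $(v,i,j,k,v)$ is degenerate.

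We start with $(u,v,w)$. Let $(a,u,v,w,e)$ be cyclic. Lemma~\ref{lem:move}, with $u$
and $w$ exchanged, gives $\cro{av}{ue}'=\cro{aw}{ve}$, and in particular
$\cro{av}{uw}'=x_{av}$. Using~\eqref{eq:P1} for $x'$ and then~\eqref{eq:P2} for $x$,
we get
\[
P'(a,u,v,w,e)=-[x_{av},\cro{uw}{ve}]_q+x_{au}x_{we}+x_{uv}\cro{aw}{ve}-\cro{aw}{ue}
=P(a,u,v,w,e)=0 .
\]
So $(u,v,w)$ is flat.

For a general triple $(b,v,d)$, name the neighbours so that $(b,u,v,w,d)$ is cyclic.
If $d\neq w$, then $(v,w,d)$ and $(u,w,d)$ are flat by $(*)$, and
Lemma~\ref{lem:flat} applied to $(u,v,w,d)$ shows that $(u,v,d)$ is flat. Thus
$(u,v,d)$ is flat in all cases. If $b\neq u$, then $(b,u,v)$ and $(b,u,d)$ are flat by
$(*)$, and Lemma~\ref{lem:flat} applied to $(b,u,v,d)$ shows that $(b,v,d)$ is flat.
This completes the proof of Theorem~\ref{theo:main}.\qed

\end{document}
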